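\documentclass[a4paper,notitlepage,twoside,leqno,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\newcommand{\EC}{\widehat{\mathbb{C}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}

\begin{document}

\title{A short proof of Yang's criterion for carpet Julia sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
F. Yang gave a criterion for the Julia set of a rational map with a single fixed attracting or parabolic basin to be a Sierpi\'{n}ski carpet. We give a shorter proof of the full criterion. Its main step, that the fixed basin is a Jordan domain, is reduced to one count of preimages followed by Montel's theorem. No analysis of the complement of the basin is needed.
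\end{abstract}


\maketitle

\section{Introduction}

A \emph{Sierpi\'{n}ski carpet} is a nowhere dense, locally connected continuum in the Riemann sphere $\EC$ whose complementary components are Jordan domains with pairwise disjoint boundaries \cite{Why58}. Given a rational map $f$ of degree at least two, we write $F(f)$ for its \emph{Fatou set}, the domain of normality of the iterates $f^{\circ n}$, and $J(f)=\EC\setminus F(f)$ for its \emph{Julia set}. The components of $F(f)$ are the \emph{Fatou components}.

Milnor and Tan Lei discovered that a Julia set can be a carpet \cite[Appendix F]{Mil93}. Such Julia sets have since been found in many particular families; see for instance \cite{DLU05}, \cite{Ste08}, \cite{DFGJ14} and \cite{HE20}. The following criterion is not tied to any family. It is the main theorem of \cite{Yan18}, where it is also shown that none of the four hypotheses can be dropped.

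\begin{thmx}[Yang]\label{thm:main}
The Julia set of a rational map $f$ is a Sierpi\'{n}ski carpet whenever
\begin{enumerate}
\item $J(f)$ is connected;
\item $f(U)=U$ and $f^{-1}(U)=U\cup V$ for two distinct Fatou components $U$ and $V$;
\item $\deg(f|_W)>\deg(f|_U)$ for every component $W$ of $f^{-1}(V)$; and
\item the forward orbit of every critical point meets $U$.
\end{enumerate}
\end{thmx}

The difficulty is to show that $U$ is a Jordan domain. The proof in \cite{Yan18}, which is the only one we know of, does this in four stages. The components of $\EC\setminus\overline{U}$ are Jordan domains by \cite[Proposition 2.5]{Pil96}. A comparison of degrees on their boundaries places $V$ and $f^{-1}(V)$ in the same component. A dynamical argument then rules out all other components, and a normal family argument rules out ``hairs'' in $\partial U$. After this, \cite[Proposition 2.8]{Pil96} is applied to the preimages of $U$, and the boundaries are shown to be disjoint, first for $U$ and $V$ and then in general.

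In this article the four stages are replaced by a single observation, Lemma \ref{lem:pocket}. Let $D$ be an open set which avoids $V$ and whose boundary lies in $U$, apart from one point of $J(f)$. By (b), $f|_D$ takes each value in $U$ at most $\deg(f|_U)$ times. Since one point cannot separate the sphere, the same bound holds for \emph{every} value. By (c), $f(D)$ therefore avoids $V$, and it is again a set of the same kind. Hence $D\subset F(f)$ by Montel's theorem, and this prevents $\partial U$ from being pinched.

The set $\EC\setminus\overline{U}$ never appears in this argument. Nor do we need a degree for $f:\partial U\to\partial U$, which is a delicate notion until $\partial U$ is known to be a Jordan curve (see the examples in \cite[\S 5]{Pil96}). The critical orbits play no role either, so we obtain the following statement.

\begin{prop}\label{prop:Jordan}
Let $f$ satisfy \textup{(b)} and \textup{(c)}. If $U$ is simply connected and $\partial U$ is locally connected, then every conformal map from the unit disk $\D$ onto $U$ extends to a homeomorphism $\overline{\D}\to\overline{U}$.
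\end{prop}

One further argument then shows at once that all Fatou components are Jordan domains and that their boundaries are disjoint. Neither of Pilgrim's two propositions is used. Apart from textbook material, the only result we quote is the local connectivity theorem of Tan and Yin \cite{TY96}, which is also the starting point in \cite{Yan18}.

Several ideas come from earlier work. Yang already uses (c) through a comparison of degrees, and he excludes hairs by applying Montel's theorem to one side of a Jordan curve that meets $J(f)$ in one point. Related criteria for Jordan boundaries, in terms of the position of preimages in $\EC\setminus\overline{U}$, are due to Pilgrim \cite{Pil96} and Morosawa \cite{Mor00}. The fact that two rays with a common landing point separate the boundary is classical (see \cite[\S 2]{Pil96}), and the device of iterating a common boundary point forward appears in \cite[Appendix F]{Mil93} and \cite{Yan18}. What we add is the count in Lemma \ref{lem:pocket}, which allows Montel's theorem to be applied without any preparation.

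In \S\ref{subsec-proofs} we prove the lemma, Proposition \ref{prop:Jordan} and Theorem \ref{thm:main}. In \S\ref{subsec-example} we apply Proposition \ref{prop:Jordan} to a family in which (d) may fail.

\section{Proofs of the results and an example}

\subsection{Proofs of the results}\label{subsec-proofs}

Recall that $f$ maps each Fatou component properly onto a Fatou component, and that $J(f)$ is nowhere dense if $F(f)\neq\emptyset$. We also use the following known facts.
\begin{itemize}
\item[(F1)] Every Fatou component is eventually periodic, and a periodic one is a (super-) attracting basin, a parabolic basin or a rotation domain. Each cycle of basins contains a critical point. The boundary of a rotation domain lies in the closure $P(f)$ of the union of the forward orbits of the critical values \cite[\S\S 8--11, 15, 16]{Mil06}.
\item[(F2)] If $J(f)$ is connected and $P(f)\cap J(f)$ is finite, then $J(f)$ is locally connected (Tan and Yin \cite{TY96}).
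\item[(F3)] Each complementary component of a locally connected continuum in $\EC$ has locally connected boundary (Torhorst, see \cite[p.\,106]{Why42}).
\item[(F4)] A conformal map from $\D$ onto a domain $X$ with locally connected boundary extends continuously to $\overline{\D}$, and the extension maps $\partial\D$ onto $\partial X$ (Carath\'{e}odory, see \cite[Theorem 17.14]{Mil06}).
\end{itemize}

Suppose that $f$ satisfies (b) and (c), and put $d=\deg(f|_U)$. We call an open set $D\subset\EC$ a \emph{pocket} if
\begin{equation*}
D\cap V=\emptyset \text{\quad and\quad} \partial D\subset U\cup\{z\} \text{ for some } z\in J(f).
\end{equation*}

\begin{lem}\label{lem:pocket}
If $D$ is a pocket, then so is $f(D)$. Consequently, every pocket lies in $F(f)$.
\end{lem}

\begin{proof}
The set $f(D)$ is open and its closure is $f(\overline{D})$, so $\partial f(D)\subset f(\partial D)\subset U\cup\{f(z)\}$. We have to show that $f(D)\cap V=\emptyset$.

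Let $N(w)$ be the number of preimages of $w$ in $D$, counted with multiplicity, and let
\begin{equation*}
G=\{w\in\EC: N(w)>d\}.
\end{equation*}
The preimages of $w$ move continuously with $w$. Hence $N(w)\geq N(w_0)$ for all $w$ near a given point $w_0$, with equality if no preimage of $w_0$ lies on $\partial D$. Thus $G$ is open and $\partial G\subset f(\partial D)\subset U\cup\{f(z)\}$.

If $w\in U$, then all preimages of $w$ in $D$ lie in $U$, by (b) and because $D\cap V=\emptyset$. So $N(w)\leq d$. The open set $U$ is therefore disjoint from $G$, hence from $\partial G$, and we get $\partial G\subset\{f(z)\}$. Now the connected set $\EC\setminus\{f(z)\}$ avoids $\partial G$ and is not contained in $G$, so it avoids $G$. As $G$ is open, $G=\emptyset$.

Let $W$ be a component of $f^{-1}(V)$. It is a Fatou component other than $U$, so it avoids $\partial D$, and either $W\subset D$ or $W\cap D=\emptyset$. In the first case (c) would give $V\subset G$. Hence $D$ avoids every such $W$, and $f(D)$ is a pocket.

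By induction all the iterates $f^{\circ n}|_D$ omit $V$, and $D\subset F(f)$ by Montel's theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Jordan}]
Let $\varphi:\overline{\D}\to\overline{U}$ be the extension given by (F4). It suffices to show that $\varphi$ is injective on $\partial\D$. Suppose that two distinct points of $\partial\D$ have the same image $z\in J(f)$. The chord between them cuts $\D$ into two domains $S_1$ and $S_2$, and its image is a Jordan curve $\Gamma\subset U\cup\{z\}$. Since $V$ is connected and disjoint from $\Gamma$, one of the two components of $\EC\setminus\Gamma$ avoids $V$. This component $D$ is a pocket, so $\overline{D}\cap J(f)=\{z\}$ by Lemma \ref{lem:pocket}.

The boundary $\partial D=\Gamma$ meets the open set $U$, so $D$ meets $U\setminus\Gamma=\varphi(S_1)\cup\varphi(S_2)$. It therefore contains one of these two connected sets, say $\varphi(S_1)$. Then $\varphi$ maps the arc $\overline{S}_1\cap\partial\D$ into $\overline{D}\cap J(f)=\{z\}$. By Schwarz reflection and the identity theorem $\varphi$ is constant, which is absurd.
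\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By (d), no critical point lies in $J(f)$. Whichever type $U$ has in (F1), an orbit in $U$ accumulates at no more than one point of $J(f)$, so $P(f)\cap J(f)$ is finite. It follows from (F1) and (d) that there are no rotation domains, that $U$ is the only periodic Fatou component, and that every Fatou component is eventually mapped onto $U$. By (a) and (F2), the nowhere dense set $J(f)$ is a locally connected continuum. Each Fatou component $X$ is thus simply connected, and by (F3) and (F4) we may fix a Riemann map with a continuous extension $\varphi_X:\overline{\D}\to\overline{X}$. By Proposition \ref{prop:Jordan}, $\varphi_U$ is a homeomorphism.

It remains to prove that, for Fatou components $X_1,X_2$ and points $\zeta_1,\zeta_2\in\partial\D$,
\begin{equation}\label{eq:inj}
\varphi_{X_1}(\zeta_1)=\varphi_{X_2}(\zeta_2) \quad\Longrightarrow\quad X_1=X_2 \text{ and } \zeta_1=\zeta_2.
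\end{equation}
Indeed, \eqref{eq:inj} says that the closed curves $\partial X=\varphi_X(\partial\D)$ are simple and pairwise disjoint.

Let $z\in J(f)$ be the common value in \eqref{eq:inj}, and choose an iterate $g=f^{\circ n}$ with $g(X_1)=g(X_2)=U$. For $i=1,2$, the map $B_i=\varphi_U^{-1}\circ g\circ\varphi_{X_i}$ is continuous on $\overline{\D}$ and is a proper holomorphic self-map of $\D$. Hence it is a finite Blaschke product, and $B_i(\zeta_i)=\omega$, where $\omega=\varphi_U^{-1}(g(z))$. Take points $\omega_k\in\D$ tending to $\omega$. Since $B_i$ is an open map of $\EC$ and $B_i^{-1}(\D)=\D$, there are points $\zeta_{i,k}\in\D$ tending to $\zeta_i$ with $B_i(\zeta_{i,k})=\omega_k$. The two points
\begin{equation*}
\varphi_{X_1}(\zeta_{1,k})\in X_1 \text{\quad and\quad} \varphi_{X_2}(\zeta_{2,k})\in X_2
\end{equation*}
tend to $z$ and have the same image $\varphi_U(\omega_k)$ under $g$. But $g$ is injective near $z$, because the orbit of $z$ contains no critical point. So the two points coincide for large $k$. This gives $X_1=X_2$ and $\zeta_{1,k}=\zeta_{2,k}$, and in the limit $\zeta_1=\zeta_2$.
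\end{proof}

\subsection{An example}\label{subsec-example}

Consider the family
\begin{equation*}
f(z)=\lambda\,\frac{(z-1)^{m+d}}{z^{m}}, \text{\quad where } m\geq 1,\ d\geq 2 \text{ and } \lambda\in\C\setminus\{0\},
\end{equation*}
studied in \cite{Yan18}, and assume only that $J(f)$ is connected and locally connected. Let $U$ and $V$ be the Fatou components containing the two poles $\infty$ and $0$. Then $f(U)=U$ and $f^{-1}(U)=U\cup V$. If $U=V$, then $U$ is a completely invariant simply connected domain, so it contains exactly $m+d-1$ critical points by the Riemann--Hurwitz formula. This is impossible, since it contains $1$ and $\infty$, whose multiplicities are $m+d-1$ and $d-1$. Hence (b) holds and $\deg(f|_U)=d$. Since $f^{-1}(0)=\{1\}$, the set $f^{-1}(V)$ is connected and is mapped with degree $m+d$, so (c) holds as well.

By (F3) and Proposition \ref{prop:Jordan}, $U$ is a Jordan domain, wherever the free critical point $-m/d$ goes. This applies in particular to the post-critically finite map of \cite[Example 4]{Yan18}, for which (d) fails and $J(f)$ is not a carpet.

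\begin{thebibliography}{DFGJ14}

\bibitem[DFGJ14]{DFGJ14}
R. L. Devaney, N. Fagella, A. Garijo and X. Jarque, \emph{Sierpi\'{n}ski curve Julia sets for quadratic rational maps}, Ann. Acad. Sci. Fenn. Math. \textbf{39} (2014), 3--22.

\bibitem[DLU05]{DLU05}
R. L. Devaney, D. M. Look and D. Uminsky, \emph{The escape trichotomy for singularly perturbed rational maps}, Indiana Univ. Math. J. \textbf{54} (2005), 1621--1634.

\bibitem[HE20]{HE20}
J. Hu and A. Etkin, \emph{Julia sets of cubic rational maps with escaping critical points}, Arnold Math. J. \textbf{6} (2020), 431--457.

\bibitem[Mil93]{Mil93}
J. Milnor, \emph{Geometry and dynamics of quadratic rational maps}, with an appendix by J. Milnor and Tan Lei, Experiment. Math. \textbf{2} (1993), 37--83.

\bibitem[Mil06]{Mil06}
J. Milnor, \emph{Dynamics in one complex variable}, third edition, Ann. of Math. Studies 160, Princeton Univ. Press, 2006.

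\bibitem[Mor00]{Mor00}
S. Morosawa, \emph{Julia sets of subhyperbolic rational functions}, Complex Variables Theory Appl. \textbf{41} (2000), 151--162.

\bibitem[Pil96]{Pil96}
K. M. Pilgrim, \emph{Rational maps whose Fatou components are Jordan domains}, Ergodic Theory Dynam. Systems \textbf{16} (1996), 1323--1343.

\bibitem[Ste08]{Ste08}
N. Steinmetz, \emph{Sierpi\'{n}ski and non-Sierpi\'{n}ski curve Julia sets in families of rational maps}, J. Lond. Math. Soc. (2) \textbf{78} (2008), 290--304.

\bibitem[TY96]{TY96}
L. Tan and Y. Yin, \emph{Local connectivity of the Julia set for geometrically finite rational maps}, Sci. China Ser. A \textbf{39} (1996), 39--47.

\bibitem[Why42]{Why42}
G. T. Whyburn, \emph{Analytic topology}, Amer. Math. Soc. Colloq. Publ. 28, Amer. Math. Soc., 1942.

\bibitem[Why58]{Why58}
G. T. Whyburn, \emph{Topological characterization of the Sierpi\'{n}ski curve}, Fund. Math. \textbf{45} (1958), 320--324.

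\bibitem[Yan18]{Yan18}
F. Yang, \emph{A criterion to generate carpet Julia sets}, Proc. Amer. Math. Soc. \textbf{146} (2018), 2129--2141; arXiv:1708.05848.

\end{thebibliography}

\end{document}
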